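\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\title{Relative Depth of Ascending HNN Extensions and $\pi_1$-Semistability at $\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\addvspace{12pt}\noindent{\bf Proof:}}{$\Box$\par\addvspace{12pt}}
\newcounter{examplenum}
\newenvironment{example}{\addvspace{12pt}\refstepcounter{examplenum}
\noindent{\bf Example \arabic{examplenum}.}}{\par\addvspace{12pt}}

\begin{document}
\maketitle

\begin{abstract}
It is not known whether every finitely presented ascending HNN extension $G$ of a finitely generated group $A$ has semistable fundamental group at $\infty$. M. Mihalik proved that it does when $G$ has bounded depth. We show that the depth need only be bounded relative to finitely many subgroups of bounded height. Inside such subgroups the depth is unrestricted. The result applies, for instance, to mapping tori of non-injective endomorphisms of many infinitely presented groups. We also show, with no hypothesis on depth, that $G$ is semistable at $\infty$ unless the image of $A$ under the defining monomorphism lies in a proper subgroup of $A$ that is malnormal up to locally finite intersections. The main tool is a rigidity theorem for homomorphisms into graph products, proved using cost and von Neumann dimension. The general question remains open.
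\end{abstract}

\section{Introduction}\label{Intro}

Let $F$ be the free group on a finite set $\mathcal A$, let $\phi:F\to F$ be a homomorphism and let $\mathcal R\subset F$ be finite. The group $G$ presented by
$$\mathcal P=\langle t,\mathcal A:\mathcal R,\ t^{-1}at=\phi(a)\hbox{ for all }a\in\mathcal A\rangle$$
is an ascending HNN extension of its subgroup $A=\langle\mathcal A\rangle$. Every finitely presented ascending HNN extension of a finitely generated group has such a presentation. Two rules produce new relators of $A$ from old ones. The image of a relator under $\phi$ is a relator, and a word whose image is a relator is itself a relator. Roughly, $\mathcal P$ has {\it bounded depth} if the second rule is needed only a bounded number of times.

Whether all finitely presented groups are semistable at $\infty$ is an old problem, and the groups above have long been candidates for a counterexample. They are semistable at $\infty$ when $A$ is finitely presented \cite{M85}, when $A$ is 1-ended and semistable at $\infty$ \cite{M86}, and when $t^{-1}At$ has finite index in $A$ \cite{CM}. F. Lasheras and M. Mihalik \cite{LM} lift semistability from one ascending HNN extension to certain others that map onto it. A survey is in \cite{Man}. Our starting point is the following result.

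\begin{theorem}\label{BDthm}{\bf (M. Mihalik \cite{BD})}
If $\mathcal P$ has bounded depth, then $G$ is semistable at $\infty$.
\end{theorem}

We allow the second rule to be used without bound inside finitely many subgroups, provided that the first rule is under control there. Such subgroups are said to have {\it bounded height}. The definitions are in $\S$\ref{comb}. Our main theorem is:

\begin{theorem}\label{main}
If $\mathcal P$ has bounded depth relative to finitely many subgroups of bounded height, then $G$ is semistable at $\infty$.
\end{theorem}

The empty family of subgroups gives Theorem \ref{BDthm}. At the other extreme the whole base has bounded height, and the hypothesis can be checked without knowing the relators of $A$.

\begin{corollary}\label{tori}
Let $\beta$ be any endomorphism of a finitely generated group $B$, and suppose $G=\langle t,B:t^{-1}xt=\beta(x)\hbox{ for all }x\in B\rangle$ is finitely presented. Suppose $B$ is finitely presented relative to a finite, possibly empty, family of finitely generated 1-ended subgroups, each of which maps injectively into a finitely presented subgroup of $G$ that is simply connected at $\infty$. Then $G$ is semistable at $\infty$. If the image of $B$ in $G$ is 1-ended, then $G$ is simply connected at $\infty$.
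\end{corollary}

This covers the groups of unbounded depth built in \cite[Theorem 4.2]{BD}, where $B$ is finitely presented. Example \ref{ex} gives a family with $B$ infinitely presented, in which neither of the two rules can be bounded.

Our second theorem makes no assumption on depth or height. It extends the finite index case mentioned above.

\begin{theorem}\label{mal}
If $G$ is not semistable at $\infty$, then $t^{-1}At$ lies in a proper subgroup $H$ of $A$ such that $H\cap gHg^{-1}$ is locally finite for every $g\in A-H$. In particular, if $A$ is torsion free then $H$ is malnormal in $A$.
\end{theorem}

One would like to prove that $G$ is always semistable at $\infty$. We have not done so. Our argument needs a bound on the degree of a certain graph, and we obtain this bound only for subgroups of bounded height.

In $\S$\ref{ss} we recall the form of semistability that we use. In $\S$\ref{slide} we show that $G$ is semistable at $\infty$ if loops far below a compact set can be killed in its complement. The homotopies used there come from \cite{BD}, but a finiteness argument replaces the appeal made in \cite{BD} to the main theorem of \cite{GGM}. In $\S$\ref{comb} we define relative depth and height and give examples.

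In $\S$\ref{malS} we prove Theorem \ref{mal}. The use of infinite intersections to spread a fixed point is familiar from the study of weakly normal subgroups (see \cite{PT}, and compare \cite[Theorem 3]{M86}).

In $\S$\ref{GP} we prove the rigidity theorem. It borrows several ideas: the passage from wreath products to graph products \cite{CK,GT}, the proofs of Grushko's theorem by Stallings \cite{St} and of the additivity of cost by Gaboriau \cite{Gab}, Linnell's dimension count \cite{Lin}, and Sageev's cubing \cite{Sag}. Lemma \ref{scott} is a version, for finite edge groups, of Delzant's extension of an argument of Scott (see \cite{Sw}). In $\S$\ref{Smain} we prove Theorem \ref{main} and Corollary \ref{tori}.

\section{Semistability at $\infty$ for spaces and groups}\label{ss}

Let $X$ be a connected, locally finite, 1-ended CW complex. It is {\it semistable at $\infty$} if all proper rays in $X$ are properly homotopic. It is {\it simply connected at $\infty$} if each compact set $C$ lies in a compact set $D$ such that loops in $X-D$ are homotopically trivial in $X-C$. A finitely presented group has one of these properties if its Cayley 2-complex does.

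Fix a proper edge path ray $r$ and a finite subcomplex $C$. Let $o$ be a vertex of $r$ beyond which $r$ avoids $C$, and put $J=\pi_1(X-C,o)$. For a finite subcomplex $E\supset C$, consider edge loops in $X-E$ based at a vertex of $r$ beyond which $r$ avoids $E$. Joined to $o$ along $r$, these loops form a subgroup $J_E$ of $J$. We use the following standard criterion (\cite[Theorem 2.1]{M83}, \cite[16.1.2]{Geo}).

\begin{theorem}\label{ML}
The complex $X$ is semistable at $\infty$ if and only if for each $C$ there is a finite subcomplex $D\supset C$ such that $J_D\subset J_E$ for all finite subcomplexes $E\supset D$.
\end{theorem}

\section{Sliding loops in an ascending HNN extension}\label{slide}

If $A$ is finite, then $G$ is 2-ended and hence semistable at $\infty$. From now on $A$ is infinite and $X$ is the Cayley 2-complex of $\mathcal P$. The exponent sum of $t$ extends to a map $P:X\to\mathbb R$, the {\it level}. Let $r_v$ be the ray at the vertex $v$ with all edges labeled $t$, and let $r=r_1$.

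Edge paths can be {\it slid} up one level. A vertex $v$ moves to $vt$. An edge labeled $a\in\mathcal A$ crosses a conjugation 2-cell and becomes a path labeled $\phi(a)$. An edge labeled $t$ moves along its ray. Sliding an edge forever sweeps out a proper map $[0,1]\times[0,\infty)\to X$, which we call its {\it strip} (see \cite[Lemma 3.1]{BD}).

Let $C$ be a finite subcomplex. After translating by a power of $t$, we assume $P(C)\subset(0,b)$ for an integer $b$, and we take $o=t^b$. A vertex $v$ is {\it shaded} if $r_v$ meets $C$, and an edge is {\it shaded} if its strip meets $C$. Let $\mathcal O$ be the graph of unshaded vertices and edges, and let $\mathcal O_k$ be its part in level $-k$. Let $J_\infty$ be the image of $\pi_1(\mathcal O,o)$ in $J$.

\begin{lemma}\label{shade}
1) For each $k$, only finitely many vertices and edges in levels $\geq-k$ are shaded.

2) The graph $\mathcal O$ is connected, and $J_\infty\subset J_E$ for every $E$.

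3) The complex $X$ is 1-ended.
\end{lemma}

\begin{proof}
For edges in levels $\geq -k$, the part of the strip below level $b$ has uniformly bounded diameter. This gives 1).

Any path can be slid above level $b$, so the part of $X$ in levels $\geq b$ is connected. Each unshaded vertex is joined to it by an unshaded ray. A loop in $\mathcal O$ at $o$ slides along $r$, in $X-C$, to arbitrarily high levels. This gives 2).

A vertex $v$ in a level $\leq0$ is joined to an unshaded vertex within the infinite coset $vA$. All but finitely many of the other vertices are unshaded. So $X-C$ has one unbounded component.
\end{proof}

\begin{proposition}\label{low}
Suppose that for each $C$ there is $k\geq 0$ such that every edge loop in levels $\leq-k$ is homotopically trivial in $X-C$. Then $G$ is semistable at $\infty$. If moreover $A$ is 1-ended and, for each $C$, all edge loops in sufficiently high levels are homotopically trivial in $X-C$, then $G$ is simply connected at $\infty$.
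\end{proposition}

\begin{proof}
Call an edge path {\it low} if it lies in levels $\leq-k$ and its end points lie in $\mathcal O_k$. Sliding shows that these end points are in one coset of $A$. Joining them to $o$ in $\mathcal O$ assigns to a low path $\gamma$ a double coset $[\gamma]\in J_\infty\backslash J/J_\infty$.

By hypothesis, $[\gamma]$ depends only on the components of $\mathcal O_k$ that contain the end points, and $[\gamma]=J_\infty$ if these components agree. By Lemma \ref{shade}, all but finitely many cosets of $A$ in level $-k$ are entirely unshaded, and each of the others contains finitely many components of $\mathcal O_k$. So only finitely many double cosets occur.

Let $\mathcal D(E)$ be the set of double cosets of low paths avoiding $E$. These finite sets decrease as $E$ grows. Choose $D\supset C$, containing all shaded vertices and edges in levels $\geq-k$, so that $\mathcal D(E)=\mathcal D(D)$ for all $E\supset D$. An edge loop avoiding $D$ and based above $C$ is a concatenation of unshaded paths and low paths. Hence $J_D$ lies in the subgroup generated by $J_\infty$ and the members of $\mathcal D(D)$.

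Given $E\supset D$, let $E'\supset E$ contain each vertex $v$ of level $-k$ for which $r_v$ meets $E$. Each member of $\mathcal D(D)$ is $[\gamma]$ for a low path $\gamma$ avoiding $E'$. Close up $\gamma$ using the rays at its end points and paths above $E$. As $J_\infty\subset J_E$, this shows $[\gamma]\subset J_E$. Thus $J_D\subset J_E$, and Theorem \ref{ML} applies.

Under the extra hypotheses $J_\infty=1$, and each coset of $A$ in level $-k$ contains just one infinite component of $\mathcal O_k$. Once $D$ contains the finite components, $J_D=1$.
\end{proof}

\section{The combinatorics of depth and height}\label{comb}

Let $N$ be the kernel of the map $F\to A$, $w\mapsto\bar w$. Let $N_0$ be the normal closure in $F$ of $\bigcup_{j\geq0}\phi^j(\mathcal R)$, and put $N_i=\phi^{-i}(N_0)$. By \cite[Theorem 4.1]{BD}, the $N_i$ form an ascending chain with union $N$, and $\phi^{-1}(N)=N$. The presentation $\mathcal P$ has {\it bounded depth} if $N=N_i$ for some $i$.

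A loop in level $l$ labeled $\phi^j(w)$, with $w\in N$, slides down to a loop in level $l-j$ labeled $w$. Consequently:

\medskip\noindent$(\ast)$ {\it A loop in level $l$ with label in $N_i$ is homotopically trivial in levels $\leq l+i$.}\medskip

Let $W$ be a finitely generated subgroup of $F$. A {\it $W$-relator} is an element of $W\cap N$, and a {\it $W$-loop} is an edge loop in $X$ labeled by one.

Given finitely generated subgroups $W_1,\ldots,W_m$ of $F$, let $N_0(W_1,\ldots,W_m)$ be the normal closure of all $\phi^j(w)$, where $j\geq0$ and $w$ is in $\mathcal R$ or is a $W_i$-relator for some $i$. We say $\mathcal P$ has {\it bounded depth relative to $W_1,\ldots,W_m$} if
$$\phi^d(N)\subset N_0(W_1,\ldots,W_m)\quad\hbox{for some }d\geq0.$$
This holds, for example, if $A$ is finitely presented relative to the images of the $W_i$.

A finitely generated subgroup $I$ of $F$ is {\it inert} if its image $\bar I$ in $A$ is 1-ended and, for each compact $C$, all $I$-loops in sufficiently high and in sufficiently low levels are homotopically trivial in $X-C$.

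A normal subgroup $L\subset N$ of $F$ is {\it admissible} if $\phi(L)\subset L$ and $L$ is the normal closure of a finite set together with the relators of finitely many inert subgroups (possibly none). Put $L^\infty=\bigcup_i\phi^{-i}(L)$. We say $W$ has {\it bounded height} if $W\cap N\subset L^\infty$ for some admissible $L$.

When no inert subgroups are used, this says that the image of $W$ in $A$ lifts isomorphically to the mapping torus of the endomorphism induced by $\phi$ on the finitely presented group $F/L$. No bound is placed on the power of $\phi$ needed to carry a $W$-relator into $L$.

\begin{lemma}\label{inert}
If $\bar I$ is 1-ended and lies in a finitely presented subgroup $G_1$ of $G$ that is simply connected at $\infty$, then $I$ is inert.
\end{lemma}

\begin{proof}
Take a Cayley 2-complex $X_1$ for $G_1$ whose generators include the images of generators of $I$. Map it properly and equivariantly to $X$, sending the edges for those generators to the corresponding edge paths. Every $I$-loop lies in a translate of $X_1$. Only finitely many translates meet $C$. In each of these, loops outside some compact set can be killed away from the preimage of $C$. Loops in very high or very low levels avoid these compact sets.
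\end{proof}

\begin{example}\label{ex}
Let $\mathfrak G$ be Grigorchuk's infinite torsion group and $\sigma$ Lys\"enok's monomorphism of $\mathfrak G$ (see \cite[Example 1]{BD}). The group $\mathfrak G$ is 1-ended and infinitely presented, and its defining relators are the $\sigma$-iterates of three words. The extension $\mathfrak G\ast_\sigma$ is finitely presented, and it is simply connected at $\infty$ by \cite[$\S$5]{M16}.

Let $Q$ be any finitely presented group and $\beta$ any endomorphism of $B=\mathfrak G\ast Q$ extending $\sigma$. The mapping torus $G$ has a finite presentation $\mathcal P$ in which $\mathcal R$ consists of the three words and the relators of $Q$. It contains $\mathfrak G\ast_\sigma$, since the powers of $\beta$ are injective on $\mathfrak G$. By Corollary \ref{tori}, $G$ is semistable at $\infty$.

Here $F/N_0=B$ is infinitely presented. Now take $Q=BS(2,3)\ast Q'$, with $\beta$ a non-injective epimorphism on $BS(2,3)$ and arbitrary on $Q'$. The kernels of the powers of $\beta$ increase strictly, so $\mathcal P$ also has unbounded depth.
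\end{example}

\section{Semistability in the absence of malnormality}\label{malS}

Call an action of $F$ on a set {\it rigid} if each subgroup of $F$ with infinite image in $A$ fixes at most one point.

\begin{lemma}\label{dich}
Either there is a subgroup $H$ as in Theorem \ref{mal}, or there is $k$ with the following property. In every rigid action in which $N_k$ acts trivially, each point fixed by $\phi(F)$ is fixed by $F$.
\end{lemma}

\begin{proof}
Let $F^\ast$ be the set of $w\in F$ for which there is $k(w)$ such that $w$ fixes all fixed points of $\phi(F)$ in every rigid action in which $N_{k(w)}$ acts trivially. This is a subgroup containing $\phi(F)$ and $N$. So it is the full preimage of a subgroup $H$ of $A$ containing $t^{-1}At$.

Suppose $H\cap\bar wH\bar w^{-1}$ contains an infinite subgroup $\langle\bar u_1,\ldots,\bar u_m\rangle$. Then $u_i$ and $w^{-1}u_iw$ lie in $F^\ast$. For $k$ large, any fixed point $s$ of $\phi(F)$ is fixed by these finitely many elements. So the $u_i$ fix both $s$ and $ws$, and rigidity gives $ws=s$. Hence $\bar w\in H$.

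If $H\neq A$ we have the first alternative. If $H=A$, take $k=\max_{a\in\mathcal A}k(a)$.
\end{proof}

\begin{proof} {\bf (of Theorem \ref{mal})}
Let $k$ be as in the second alternative of Lemma \ref{dich}. We verify the criterion of Theorem \ref{ML}. Given $C$, let $D\supset C$ contain all shaded vertices and edges in levels $\geq-k$ and all finite components of $\mathcal O_k$.

Let $E\supset D$, and let $\Omega$ be the covering space of the unbounded component of $X-C$ that corresponds to $J_E$. The lift of $r$ at the base point extends to a section $\sigma$ over the infinite component of the graph of edges avoiding $E$. This component contains all but finitely many vertices and edges. As $J_\infty\subset J_E$, the lift also extends to a section $\sigma'$ over $\mathcal O$. The two sections agree in high levels, and so at each vertex $v$ for which $r_v$ avoids $E$. In each level this excludes only finitely many vertices.

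For $l\leq-k$, let $\mathcal S_l$ be the set of functions $s$ that assign to each vertex $v$ of level $l$ a point of $\Omega$ over $v$, and that agree with $\sigma$ at all but finitely many vertices. The group $F$ acts on $\mathcal S_l$ as follows. Lift the path at $v$ labeled $w$ so that it ends at $s(v\bar w)$, and let $(ws)(v)$ be the initial point of the lift.

By $(\ast)$, $N_k$ acts trivially. If a subgroup of $F$ fixes $s$ and $s'$, then the finite set where they differ is invariant under right multiplication by the image of that subgroup in $A$. So the action is rigid.

For $l$ below $E$, the restriction $s_l$ of $\sigma$ to level $l$ is fixed by $F$. Suppose $l\leq-k$ and $s_{l-1}\in\mathcal S_{l-1}$ is fixed by $F$. Lifting the $t$-edges transports $s_{l-1}$ to an element $s_l\in\mathcal S_l$. The conjugation 2-cells show that $\phi(F)$ fixes $s_l$, so $F$ fixes $s_l$. By induction we obtain a section over all edges in levels $\leq-k$.

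This section agrees with $\sigma'$ at all but finitely many vertices of level $-k$, and hence on every infinite component of $\mathcal O_k$. Together with $\sigma'$ in levels $\geq -k$, it gives a section over all edges that avoid $D$. Thus $J_D\subset J_E$.
\end{proof}

\section{Homomorphisms into graph products}\label{GP}

In this section $W$ is a free group with a basis $\mathcal B$ of $n$ elements, and $p:W\to V$ is an epimorphism with kernel $K$.

Let $\Pi$ be a group, and let $\Delta$ be a simple graph with vertex set $V$ that is invariant under left multiplication. The {\it graph product} $\Pi_\Delta$ is the free product of copies $\Pi_x$ of $\Pi$, for $x\in V$, modulo the relations that $\Pi_x$ and $\Pi_y$ commute when $x$ and $y$ are adjacent. For $\Lambda\subset V$, the $\Pi_x$ with $x\in\Lambda$ generate a subgroup $\Pi_\Lambda$, which is the graph product over the full subgraph on $\Lambda$. Killing the other $\Pi_x$ gives a retraction $\pi_\Lambda:\Pi_\Delta\to\Pi_\Lambda$. Let $lk(x)$ be the set of neighbors of $x$ and $st(x)=lk(x)\cup\{x\}$.

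The group $V$ acts on $\Pi_\Delta$ by permuting the $\Pi_x$. A {\it lift of degree $\leq s$} is a homomorphism
$$\rho:W\to\Pi_\Delta\rtimes V,\qquad\rho(w)=(\lambda(w),p(w)),$$
for some $\Pi$ and some $\Delta$ of degree $\leq s$.

\begin{theorem}\label{rigid}
For each $s$ there is a finite set $R\subset K$ such that every lift of degree $\leq s$ that kills $R$ satisfies $\pi_{\{x\}}(\lambda(K))=1$ for all $x\in V$.
\end{theorem}

The point is that $R$ depends on neither $\Pi$ nor $\Delta$. We need two lemmas.

\begin{lemma}\label{cost}
For all $s\geq 0$ and $\ell\geq1$ there is a finite set $R\subset K$ with the following property. If a lift of degree $\leq s$ kills $R$, and $|\Lambda|\leq\ell$, then $\lambda(K)$ meets each conjugate of $\Pi_\Lambda$ in $\Pi_\Delta$ trivially.
\end{lemma}

\begin{proof}
A {\it random graph} will mean a random directed multigraph on $V$ whose distribution is invariant under left multiplication. Its {\it density} is the expected number of edges that begin at $1$. Let $\kappa$ be the infimum of the densities of random graphs that are almost surely connected as undirected graphs.

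By the mass transport principle \cite[$\S$8.1]{LP}, the density is unchanged if each edge is counted at some other equivariantly chosen element of $V$. The choices made in Steps 3 and 4 are from finite sets. We make them equivariantly, using independent uniform random numbers.

\medskip\noindent{\it Step 1: the set $R$.} Put $\delta=1/(\ell^2(s+1))$. Take a connected random graph $\mathcal G_0$ with no repeated edges and density less than $\kappa+\delta/3$. Choose a preimage in $W$ of each element of $V$, and label an edge $(x,y)$ by the preimage of $x^{-1}y$.

Given finite sets $S\subset V$ and $R\subset K$, keep only the edges $(x,y)$ with $x^{-1}y\in S$. Call $(x,a)\in V\times\mathcal B$ {\it served} if some path in the remaining graph runs from $x$ to $xp(a)$ and has label in $Ra$. As $S$ and $R$ exhaust $V$ and $K$, the probability of being served tends to $1$. Fix $S$ and $R$ so that the expected number of unserved pairs $(1,a)$ is less than $\delta/3$. For each unserved $(x,a)$, add an edge from $x$ to $xp(a)$ labeled $a$.

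The resulting random graph $\mathcal G_1$ has density less than $\kappa+2\delta/3$, bounded degree, and a finite set of labels. For all $x\in V$ and $w\in W$, it contains a path from $x$ to $xp(w)$ whose label equals $w$ modulo the normal closure of $R$.

\medskip\noindent{\it Step 2: colors.} Suppose $\rho$ kills $R$, $w_0\in K$, and $\lambda(w_0)$ is conjugate to a non-trivial element of $\Pi_\Lambda$. Say $z,z'\in V$ {\it conflict} if $z\Lambda$ and $z'\Lambda$ intersect or are joined by an edge of $\Delta$. Each $z$ conflicts with at most $1/\delta$ elements, itself included.

Give the elements of $V$ independent uniform random numbers. Let $Z$ be the set of those $z$ whose number is least among the elements conflicting with $z$. Then $1\in Z$ with probability at least $\delta$. Moreover $\Pi_{Z\Lambda}$ is the free product of the groups $Q_z=\Pi_{z\Lambda}$, for $z\in Z$.

Give a path of $\mathcal G_1$ that starts at $x$ and has label $w$ the {\it value} $\pi_{Z\Lambda}(x\cdot\lambda(w))$. Values multiply under concatenation. Applying Step 1 to $x=z$ and $w=w_0$ shows:

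\medskip\noindent$(\dagger_z)$ {\it Some closed path has value conjugate to a non-trivial element of $Q_z$.}\medskip

Subdivide each edge according to the normal form of its value. Each edge is now either {\it plain}, with trivial value, or has a {\it color} $z\in Z$ and value in $Q_z$. Each color occurs on finitely many edges. Subdivision adds as many vertices as edges, and we count both at the initial vertex of the original edge.

\medskip\noindent{\it Step 3: folding.} A {\it cluster} is a component of the graph formed by all vertices and the plain edges. Let $\mathcal K_z$ be the finite multigraph whose edges are those of color $z$ and whose vertices are the clusters they meet. We proceed in rounds. In each round, every color $z$ that is not yet dead makes one of the following moves, if one applies.

\begin{enumerate}
\item[(a)] If $\mathcal K_z$ contains a cycle, delete one edge of this cycle, make all other edges of color $z$ plain, and declare $z$ {\it dead}. Values are taken modulo $Q_z$ from now on.
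\item[(b)] If $\mathcal K_z$ is a forest and contains a reduced path $e_1,\ldots,e_m$, with $m\geq1$, of trivial value, replace $e_1$ by a plain edge from the initial vertex of $e_1$ to the terminal vertex of $e_m$.
\end{enumerate}

In both cases the end points of the deleted edge remain joined by a path of the same value, made of plain edges and surviving edges of color $z$. Plain edges are never deleted, so moves of different colors do not interfere.

Each color makes finitely many moves, and so there is a limit graph $\mathcal G_2$. By induction on the number of remaining moves of its color, each deleted edge can be replaced by a path in $\mathcal G_2$ with the same value modulo the dead factors. Thus $\mathcal G_2$ is connected, and $(\dagger_z)$ holds in $\mathcal G_2$ for each color $z$ that never dies. The finite graph $\mathcal K_z$ of such a color is eventually constant, so neither move applies to it in $\mathcal G_2$.

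We claim that every color dies. Otherwise take a closed path as in $(\dagger_z)$, contract the clusters, and cyclically reduce the path. The result is non-empty. It uses more than one color, since each $\mathcal K_{z'}$ is a forest. Each of its maximal subpaths of a single color has non-trivial value, since (b) does not apply. Its value is therefore a cyclically reduced word of length at least $2$ in a free product. Such a word is not conjugate into a factor, which contradicts $(\dagger_z)$.

\medskip\noindent{\it Step 4: counting.} Move (b) preserves the number of edges, and each $z\in Z$ makes move (a) exactly once. Let each subdivision vertex of $\mathcal G_2$ select an edge leading to a vertex closer to $V$. Distinct vertices select distinct edges. Contracting the selected edges gives a connected random graph on $V$. Its density is that of $\mathcal G_1$ minus the probability that $1\in Z$. This is less than $\kappa-\delta/3$, contrary to the definition of $\kappa$.
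\end{proof}

The next proof uses the von Neumann dimension of Hilbert $V$-modules \cite[Chapter 1]{Lu}. We have $\dim\ell^2(V/S)=1/|S|$ for a finite subgroup $S$. For a bounded equivariant operator, the dimension of the domain is the sum of the dimensions of the kernel and of the closure of the image. Only the zero module has dimension $0$.

\begin{lemma}\label{scott}
For each $q\geq 1$ there is a finite set $R\subset K$ with the following property. Suppose $p$ factors through a quotient $H$ of $W$ in which $R$ is trivial, and $H$ acts without inversions on a tree $T$ with edge stabilizers of order $\leq q$. Then $M=\ker(H\to V)$ is generated by elements that fix vertices of $T$.
\end{lemma}

\begin{proof}
As $H$ is finitely generated, we may pass to a subtree with finitely many orbits of edges. Call such a pair $(H,T)$ a {\it model killing $R$}. The group $V$ acts on the graph $\Gamma=M\backslash T$. It suffices to show that $\Gamma$ is a tree \cite[I.5.4]{Se}.

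\medskip\noindent{\it Step 1: the space $U(T)$.} Choose a vertex $v_0$ of $T$. The segments $[v_0,av_0]$, for $a\in\mathcal B$, define an equivariant map $f$ from the Cayley graph of $V$ to $\Gamma$. It is onto on fundamental groups, because each loop in $\Gamma$ at the image of $v_0$ lifts to a path from $v_0$ to a point of $Mv_0$.

For an $\ell^2$ 1-cochain $u$ on $\Gamma$ and $h\in\ell^2(V)$, put
$$\Psi(u,h)=f^\ast u-dh\in\ell^2(V\times\mathcal B),$$
where $d$ is the coboundary. This operator is bounded, since edge stabilizers are finite. Let $U(T)$ be the closure of its image. Changing $v_0$ changes $f^\ast u$ by an element of $d\ell^2(V)$, so $U(T)$ does not depend on $v_0$.

Suppose $(H',T')$ is another model, $H$ is a quotient of $H'$, and there is an equivariant map $T'\to T$ sending edges to possibly constant edge paths. Then $\ell^2$ cochains pull back to $\ell^2$ cochains, and so $U(T)\subset U(T')$.

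If $\Psi(u,h)=0$, then $u$ vanishes on all loops of $\Gamma$. So $u=d\eta$ for a function $\eta$ on the vertices of $\Gamma$, which we normalize so that $h=\eta\circ f$. For each vertex $v$, the function $x\mapsto\eta(xv)$ differs from $h$ by a finite sum of $\ell^2$ functions. Hence $\eta$ is square summable and vanishes at vertices with infinite stabilizer. Conversely, every such $\eta$ gives an element of $\ker\Psi$. Therefore
$$\dim U(T)=1+\sum_e\frac1{|V_e|}-\sum_v\frac1{|V_v|}.$$
Here the sums run over the orbits of edges and vertices of $\Gamma$, $V_e$ and $V_v$ are the stabilizers, and $1/\infty=0$.

\medskip\noindent{\it Step 2: the set $R$.} Choose a rooted spanning tree in $V\backslash\Gamma$. Pair the root with the term $1$, and pair every other vertex with the edge leading toward the root. Each pair contributes at least $0$ to the formula above, and at least $1/(2q)$ if $|V_v|\geq2q$. Since $\dim U(T)\leq n$, at most $2qn$ orbits of vertices have $|V_v|\geq2q$. So $\dim U(T)$ lies in the set
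$$\Sigma=\Big\{\frac j{(2q)!}-x_1-\cdots-x_{2qn}\ :\ j\in\mathbb Z_{\geq0},\ x_i\in\{0,1,\tfrac12,\tfrac13,\ldots\}\Big\}.$$
Any bounded sequence in $\Sigma$ has a subsequence along which $j$ is constant and each $x_i$ is non-increasing. Thus $\Sigma$ is closed and well ordered.

For finite $R\subset K$, let $\mu(R)\in\Sigma$ be the supremum of $\dim U(T)$ over all models killing $R$. Choose $R$ so that $\mu=\mu(R)$ is least. Then $\mu(R')=\mu$ for all finite $R'\subset K$ containing $R$.

\medskip\noindent{\it Step 3: comparison with other models.} Let $(H_1,T_1)$ be a model killing $R$, with graph $\Gamma_1$. We may assume that $H_1$ is finitely presented. Indeed, its vertex groups are finitely generated, so each is a direct limit, along epimorphisms, of finitely presented groups containing the incident edge groups. Far enough along these limits, $W\to H_1$ lifts to an epimorphism killing $R$ onto the fundamental group of the resulting graph of groups. Replacing the groups of a graph of groups by groups that map onto them in this way does not change $\Gamma_1$.

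Let $w\in K$ and $\epsilon>0$. By Step 2 there is a model $(H_2,T_2)$ such that $H_2$ is a quotient of $H_1$, $w$ is trivial in $H_2$, and $\dim U(T_2)>\mu-\epsilon$.

Replace each vertex and edge group of $H_1$ by its image in $H_2$. This gives a model $(H_3,T_1')$ with epimorphisms $H_1\to H_3\to H_2$. Its graph is again $\Gamma_1$, and $U(T_1')=U(T_1)$. Each vertex group of $T_1'$ acts on a subtree of $T_2$ with finite quotient and with edge stabilizers of order $\leq q$. The incident edge groups are finite, so they fix vertices of this subtree. We can therefore refine $T_1'$ by these splittings of its vertex groups.

The result is a model $(H_3,T_3)$ killing $R$. The tree $T_3$ collapses to $T_1'$. It also maps equivariantly to $T_2$, since its vertex stabilizers fix vertices of $T_2$. So $U(T_1)+U(T_2)\subset U(T_3)$. As $\dim U(T_3)\leq\mu$, we get
$$\dim\big(U(T_1)\cap U(T_2)\big)>\dim U(T_1)-\epsilon.$$

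Let $U^w$ be the closed invariant space of $\ell^2$ cochains that vanish on all loops labeled $w$ in the Cayley graph of $V$. It contains $U(T_2)$. Letting $\epsilon\to0$ gives $U(T_1)\subset U^w$. Taking $u$ supported on a single edge, we see that $f$ sends loops labeled $w$ to null-homologous loops. This holds for all $w\in K$, and $f$ is onto on fundamental groups. Hence $H_1(\Gamma_1;\mathbb Z)=0$, and $\Gamma_1$ is a tree.
\end{proof}

We also need the existence of structure trees (\cite[Theorem II.2.20]{DD}, see also \cite{Du}). The {\it coboundary} of a set of vertices of a graph is the set of edges with exactly one end point in it.

\begin{theorem}\label{DDthm}{\bf (W. Dicks and M. Dunwoody)}
Let a group $H$ act on a connected graph $\mathcal Z$, not necessarily locally finite, and let $q\geq1$. There are an action of $H$ on a tree $T$ without inversions and an equivariant map $\nu$ from the vertices of $\mathcal Z$ to those of $T$ such that:

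1) the preimage of each half-tree has a non-empty coboundary with at most $q$ edges, and

2) each set of vertices whose coboundary has at most $q$ edges is a finite Boolean combination of such preimages.
\end{theorem}

\begin{proof} {\bf (of Theorem \ref{rigid})}
Let $R$ be the union of the sets given by Lemma \ref{cost} for $\ell=2s+2$ and by Lemma \ref{scott} for $q=2^s$. Let $\rho$ be a lift of degree $\leq s$ that kills $R$. Put $H=\rho(W)$ and $M=\lambda(K)=H\cap\Pi_\Delta$. For $y\in V$, let $T_y$ be the Bass--Serre tree of
$$\Pi_\Delta=\Pi_{V-\{y\}}\ast_{\Pi_{lk(y)}}\Pi_{st(y)}.$$

Fix $x\in V$. By Lemma \ref{cost}, $M$ meets the conjugates of $\Pi_{st(x)}$ trivially. If $M\backslash T_x$ is a tree, then $M$ is generated by its vertex stabilizers. These lie in conjugates of $\Pi_{V-\{x\}}$, so $\pi_{\{x\}}(M)=1$ as required.

Suppose instead that some edge $e$ of $T_x$ has non-separating image in $M\backslash T_x$. After conjugating $\rho$ by an element of $\Pi_\Delta$, we may assume $e=\Pi_{lk(x)}$. Counting crossings of $Me$ with sign gives a non-zero homomorphism $\theta:M\to\mathbb Z$.

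Let $\mathcal X$ be the graph whose vertices are the elements $g\in\Pi_\Delta$ and the pairs $(g\Pi_y,y)$, with an edge $[g,y]$ from $g$ to $(g\Pi_y,y)$. It is connected, and $\Pi_\Delta\rtimes V$ acts on it. There is a $\Pi_\Delta$-equivariant map $\mathcal X\to T_y$ that sends $[g,y]$ to the edge $g\Pi_{lk(y)}$ and collapses the edges $[g,y']$ with $y'\neq y$. The preimage of an edge of $T_y$ is a {\it wall}. Each wall is the coboundary of either of its two {\it sides}, and each edge of $\mathcal X$ lies in exactly one wall.

Let $\omega$ be the wall of $e$. It lies in the connected subgraph $\mathcal Y$ formed by the edges $[g,y]$ with $g\in\Pi_{st(x)}$ and $y\in st(x)$. Suppose $h=(g,v)\in H$ and $h\omega$ has an edge in $\mathcal Y$. Then $vx\in st(x)$ and
$$g\in\Pi_{st(x)}\Pi_{lk(vx)}\subset\Pi_{st(x)\cup st(vx)}.$$
Two such elements $h$ with the same $v$ differ by an element of $M\cap\Pi_{st(x)\cup st(vx)}$, and this group is trivial by Lemma \ref{cost}. So there are at most $s+1$ such $h$, and $h\omega=\omega$ only for $h=1$.

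Identify two vertices of $\mathcal X$ if no wall $h\omega$, with $h\in H$, separates them. Join two distinct classes by a single edge if some edge of $\mathcal X$ joins them. This gives a connected graph $\mathcal Z$. The end points of an edge of $\mathcal Z$ are separated by exactly one wall $h\omega$, so $H$ acts freely on the unoriented edges of $\mathcal Z$.

An edge of $\mathcal Z$ that crosses $\omega$ is determined by the sides of the other walls $h\omega$ on which it lies. All but at most $s$ of these walls have $\mathcal Y$ entirely on one side. So a side $Y$ of $\omega$ has at most $2^s=q$ edges in its coboundary in $\mathcal Z$.

Let $T$ and $\nu$ be given by Theorem \ref{DDthm}. An edge stabilizer of $T$ acts freely on a non-empty set of at most $q$ edges, so it has order $\leq q$. By Lemma \ref{scott}, some $m\in M$ fixes a vertex $v_0$ of $T$ and has $\theta(m)\neq0$. Then $m$ is hyperbolic on $T_x$ and its axis contains an edge of $Me$. Conjugating $m$ in $M$, we may assume that the axis contains $e$. Hence, for a vertex $\xi$ of $\mathcal Z$, the set $\{i\in\mathbb Z:m^i\xi\in Y\}$ is neither finite nor cofinite.

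On the other hand, $m$ has infinite order and the edge stabilizers of $T$ are finite. So each edge of $T$ lies on only finitely many of the segments $m^i[v_0,\nu(\xi)]=[v_0,\nu(m^i\xi)]$. Thus, for each half-tree, the set of $i$ for which it contains $\nu(m^i\xi)$ is finite or cofinite. This property passes to finite Boolean combinations, and so to $Y$. This is a contradiction.
\end{proof}

\section{HNN extensions of bounded relative depth are semistable at $\infty$}\label{Smain}

We return to the notation of $\S\S$\ref{slide} and \ref{comb}. Let $L$ be admissible. Write it as the normal closure of a finite set $\mathcal Q$ and the relators of a finite family of inert subgroups. Choose a finite generating set for each of these subgroups, and let $\mathcal I$ be the union of these sets.

\begin{lemma}\label{high}
Let $C$ be compact. Loops with label in $L$ that lie in sufficiently high or sufficiently low levels are homotopically trivial in $X-C$. So are loops with label in $L^\infty$ that lie in sufficiently high levels.
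\end{lemma}

\begin{proof}
A loop with label in $L$ is a product of conjugates, within its level, of loops labeled by elements of $\mathcal Q$ and of $I$-loops for the given inert subgroups $I$. The former bound disks of uniformly bounded diameter. The latter are handled by the definition of inert. A high loop with label in $L^\infty$ slides up, away from $C$, until its label is in $L$.
\end{proof}

\begin{proposition}\label{key}
Suppose $W\leq F$ has bounded height and $C$ is a finite subcomplex of $X$. Then all $W$-loops in sufficiently low levels are homotopically trivial in $X-C$.
\end{proposition}

\begin{proof}
Choose $L$ admissible with $W\cap N\subset L^\infty$. Translate $C$ upward and then choose $b$, so that $P(C)\subset(0,b)$ and the conclusions of Lemma \ref{high} hold in level $0$ and in level $b$.

\medskip\noindent{\it Step 1: a finite set.} Let $I$ be one of the inert subgroups. Each coset $v\bar I$ in level $0$ is the vertex set of a 1-ended graph, whose edges are the paths labeled by the chosen generators of $I$. Delete those paths that contain a shaded edge. Call a vertex {\it exceptional} if, for some $I$, it is not in the infinite component of what remains of its coset. By Lemma \ref{shade}, level $0$ has finitely many exceptional vertices.

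Let $D$ be the set of vertices $v$ of level $0$ such that the path at $v$ labeled by some element of $\mathcal A\cup\mathcal Q\cup\mathcal I$ contains a shaded edge or has an exceptional end point. This set is finite.

Let $V$ be the image of $W$ in $A$. Apply Theorem \ref{rigid} to $p:W\to V$ with $s=|D|^2$, obtaining a finite set $R\subset W\cap N$. Choose $k_0$ with $\phi^{k_0}(R)\subset L$.

Fix $k\geq k_0$ and a vertex $g$ of level $0$. We show that for each $w\in W\cap N$, the loop at $g$ labeled $\phi^k(w)$ is homotopically trivial in $X-C$. This suffices, since every $W$-loop in level $-k$ slides to such a loop without meeting $C$.

\medskip\noindent{\it Step 2: a cocycle.} Put $A'=F/L^\infty$, and let $\psi:A'\to A$ be the projection. The map $x\mapsto g\psi(x)$ sends the Cayley graph $\Gamma'$ of $A'$ into level $0$ of $X$. Put $\Pi=\pi_1(X-C,gt^b)$.

For $v\in gA$, choose a path $\tau_v$ in $X-C$ from $v$ to $vt^b$, and take the initial segment of $r_v$ if $v$ is unshaded. Such paths exist because $gA$ is connected and contains unshaded vertices. For $x\in A'$, let $\mu_x$ be the path at $gt^b$ labeled $\phi^b(w)$, where $w\in F$ represents $x$. By Lemma \ref{high}, its homotopy class in $X-C$ does not depend on $w$.

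If an edge $e$ of $\Gamma'$ runs from $x$ to $x'$ and lies over the edge $\bar e$ from $v$ to $v'$, put
$$c(e)=[\mu_x\,\tau_v^{-1}\,\bar e\,\tau_{v'}\,\mu_{x'}^{-1}]\in\Pi.$$
Extend $c$ multiplicatively to edge paths. It has two properties.

\begin{enumerate}
\item[(i)] If $\bar e$ is unshaded, then $c(e)=1$. The strip of $\bar e$ provides the homotopy.
\item[(ii)] For a loop $\gamma$ in $\Gamma'$, we have $c(\gamma)=1$ if and only if the image of $\gamma$ is homotopically trivial in $X-C$. In particular, $c$ is trivial on loops with label in $L$.
\end{enumerate}

Let $I$ be one of the inert subgroups. Since $I\cap N\subset L$, its image in $A'$ maps isomorphically to $\bar I$. By (ii), there is a function $u^I:A'\to\Pi$ such that a path from $x$ to $x'$ labeled by an element of $I$ has value $u^I(x)^{-1}u^I(x')$. By (i), we can normalize $u^I$ on each coset so that $u^I(x)=1$ unless $g\psi(x)$ is exceptional.

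\medskip\noindent{\it Step 3: a lift.} Since $W\cap N\subset L^\infty$, the map $\phi^k$ induces a homomorphism $\iota:V\to A'$. The composite $\psi\iota$ is injective, because $\phi^{-k}(N)=N$. For $y\in V$, put
$$c_y(e)=c(\iota(y)^{-1}e),\qquad u^I_y(x)=u^I(\iota(y)^{-1}x).$$
Say $y$ is {\it active} at $x\in A'$ if $g\psi(\iota(y)^{-1}x)\in D$. At most $|D|$ elements are active at $x$.

Let $\Delta$ be the graph on $V$ in which distinct $y,y'$ are adjacent if both are active at some $x$. It is invariant under left multiplication. If $y$ and $y'$ are adjacent, then $\psi\iota(y^{-1}y')\in g^{-1}DD^{-1}g$. So $\Delta$ has degree at most $|D|^2=s$.

Write $\alpha^{(y)}$ for the copy of $\alpha\in\Pi$ in the subgroup $\Pi_y$ of $\Pi_\Delta$, and define
$$\tilde c(e)=\prod_{y\in V}c_y(e)^{(y)},\qquad\tilde u^I(x)=\prod_{y\in V}u^I_y(x)^{(y)}.$$
The non-trivial factors in each product come from elements active at a single vertex. So there are finitely many of them, and they commute. Extend $\tilde c$ multiplicatively to edge paths.

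Let $\gamma$ be a path from $x$ to $x'$ labeled by an element of $\mathcal Q\cup\mathcal I$. By the choice of $D$, only elements active at $x$ contribute to the edges of $\gamma$ or to the $\tilde u^I$ at its end points. The corresponding groups $\Pi_y$ commute, so $\tilde c(\gamma)=\prod_yc_y(\gamma)^{(y)}$. This is $1$ if the label is in $\mathcal Q$. It is $\tilde u^I(x)^{-1}\tilde u^I(x')$ if the label is a generator of $I$. Hence $\tilde c$ is trivial on all loops with label in $L$.

For $w\in W$, let $\lambda(w)$ be the value of $\tilde c$ on the path at $1$ labeled $\phi^k(w)$. Since $\tilde c(\iota(v)e)=v\cdot\tilde c(e)$ for all $v\in V$, the map $\rho(w)=(\lambda(w),p(w))$ is a lift of degree $\leq s$. It kills $R$, because $\phi^k(R)\subset L$.

By Theorem \ref{rigid}, $\pi_{\{1\}}(\lambda(w))=1$ for all $w\in W\cap N$. But $\pi_{\{1\}}(\lambda(w))$ is the value of $c$ on the loop of $\Gamma'$ at $1$ labeled $\phi^k(w)$. Property (ii) finishes the proof.
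\end{proof}

\begin{proof} {\bf (of Theorem \ref{main})}
Suppose $\phi^d(N)\subset N_0(W_1,\ldots,W_m)$, where each $W_i$ has bounded height. Let $C$ be a finite subcomplex with $P(C)\subset(0,b)$. By Proposition \ref{key}, there is $k\geq0$ such that, for all $i$, every $W_i$-loop in a level $\leq-k$ is homotopically trivial in $X-C$.

An edge loop in levels $\leq-k-d$ slides to a loop in level $-k-d$, whose label lies in $N$. It then slides to a loop in level $-k$ with label in $N_0(W_1,\ldots,W_m)$. This loop is a product of conjugates, within level $-k$, of loops labeled $\phi^j(w)^{\pm1}$, where $w$ is in $\mathcal R$ or is a $W_i$-relator. Each of these slides down to a loop in level $-k-j$ that either bounds a 2-cell in that level or is a $W_i$-loop. All of these slides avoid $C$. So the original loop is homotopically trivial in $X-C$, and Proposition \ref{low} applies.
\end{proof}

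\begin{proof} {\bf (of Corollary \ref{tori})}
Choose an epimorphism $F\to B$ whose basis $\mathcal A$ includes generators of the given subgroups, and lift $\beta$ to $\phi:F\to F$. Let $L$ be the kernel. Since $G$ is finitely presented, it has a presentation $\mathcal P$ with $\mathcal R$ a finite subset of $L$. Then $N_0\subset L\subset N$, and so $L^\infty=N$.

The given subgroups inject into $G$, so their relators in $B$ and in $A$ are the same. By Lemma \ref{inert}, the corresponding subgroups of $F$ are inert. Hence $L$ is admissible and $F$ has bounded height. As $\mathcal P$ has bounded depth relative to $F$, Theorem \ref{main} shows that $G$ is semistable at $\infty$.

The proof of that theorem verifies the first hypothesis of Proposition \ref{low}. By Lemma \ref{high}, all loops in sufficiently high levels are homotopically trivial in $X-C$ as well. So if $A$ is 1-ended, Proposition \ref{low} shows that $G$ is simply connected at $\infty$.
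\end{proof}

\end{document}
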